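\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Condition}{Condition}[section]
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of Mesoscopic Edge Universality\\ for Orthogonal Polynomial Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Liu proved a central limit theorem for mesoscopic linear statistics at the hard and soft edges of orthogonal polynomial ensembles with slowly varying recurrence coefficients. We give a short, self-contained proof under weaker assumptions. Averages of ratios of characteristic polynomials are determinants of fixed size, built from two scalar functions. The three-term recurrence forces these functions to converge to $\pm\sqrt{-z}$. The determinants then become Cauchy determinants, and differentiating them gives the Gaussian moments. One argument covers varying and non-varying weights, whether or not the moment problem is determinate.
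\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\in\mathbb N$ and a Borel measure $\mu$ on $\R$ all of whose moments are finite. The associated orthogonal polynomial ensemble (OPE) consists of $n$ random points with joint law
\begin{equation}\label{eq:OPE}
\frac1{Z_n}\prod_{i<j}(x_i-x_j)^2\,d\mu(x_1)\cdots d\mu(x_n).
\end{equation}
The measure may be continuous or discrete, and it may depend on $n$. Eigenvalues of unitary invariant random matrices and several random tiling models have laws of this form; see the survey \cite{Konig}.

The fluctuations of the points within distance about $n^{-\alpha}$ of a location $x_0$ are measured by
\[
X^{(n)}_{f,\alpha,x_0}=\sum_{i=1}^n f\big(n^\alpha(x_i-x_0)\big),
\]
where $f$ is real-valued with compact support. The scale is called mesoscopic if this window shrinks but remains much larger than the spacing of the points. Typically this means $0<\alpha<2$ at a hard edge and $0<\alpha<\frac23$ at a soft edge.

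Mesoscopic central limit theorems were obtained for the classical compact groups by Soshnikov \cite{Soshnikov}, and in the bulk of OPEs by Breuer and Duits \cite{BD16} and by Lambert \cite{Lambert}. The approach through recurrence coefficients is due to Breuer and Duits \cite{BD16,BD17}. Liu \cite{Liu} carried it to the edges, where the limiting variance is
\begin{equation}\label{eq:sigma}
\sigma_\pm^2(f)=\frac1{8\pi^2}\iint_{\R^2}\left(\frac{f(\pm x^2)-f(\pm y^2)}{x-y}\right)^2dx\,dy .
\end{equation}
Throughout, the upper sign refers to a left edge and the lower sign to a right edge. The same variance had appeared for the Airy and Bessel processes \cite{BW,BE}. A typical case of Liu's results is the following.

\begin{theorem}[Liu]\label{thm:jacobi}
Let $d\mu=(1-x)^{\gamma_1}(1+x)^{\gamma_2}h(x)\,dx$ on $[-1,1]$, where $\gamma_1,\gamma_2>-1$ and $h$ is positive on $[-1,1]$ and analytic near it. Let $x_0=\mp1$ and $0<\alpha<2$. Then for every real $f\in C_c^1(\R)$, as $n\to\infty$,
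\begin{equation}\label{eq:CLT}
X^{(n)}_{f,\alpha,x_0}-\E X^{(n)}_{f,\alpha,x_0}\longrightarrow\mathcal N\big(0,\sigma_\pm^2(f)\big)\quad\text{in distribution.}
\end{equation}
\end{theorem}

To our knowledge, the proof in \cite{Liu} is the only one available under general assumptions on the recurrence coefficients. It expands the cumulants in resolvents of the Jacobi matrix, truncates that matrix twice, finds entrywise asymptotics of the truncated resolvent, and proves a Szeg\H o-type theorem for almost Toeplitz matrices. Non-varying weights require a further comparison argument in trace norm.

Our proof needs none of these steps. Let $D(z)=\prod_l(z-x_l)$. The average of $\prod_{i=1}^kD(z_i)/D(w_i)$ is given by a $k\times k$ determinant. After normalisation it depends on $\mu$ only through the ratios $p_{n-1}/p_n$ and $q_{n-1}/q_n$, where $p_j$ are the orthonormal polynomials and $q_j$ are their Cauchy transforms. Near an edge the recurrence is a discretisation of $-y''=zy$. A sign condition shows that $p_j$ follows the growing exponential solution and $q_j$ the decaying one, which gives the limits of both ratios. Cauchy's determinant then turns the average into a product over pairs, and its derivative at $z_i=w_i$ is Wick's formula.

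Several ingredients are known. The determinantal formula goes back to Fyodorov and Strahov \cite{FS}. The version used here is in Baik, Deift and Strahov \cite{BDS}, and Breuer and Strahov \cite{BS} applied it to general measures on the microscopic scale. Related formulas for moments of resolvents are in \cite{BEy}. The closest work in method is that of Lambert and Paquette \cite{LP}. For analytic potentials, they combine the Fyodorov--Strahov formula with Riemann--Hilbert asymptotics to compare $\log|D|$ with a Gaussian field on mesoscopic scales in the bulk. Our sign argument is a form of Weyl's limit point argument \cite{Weyl}; for the use of Weyl functions in microscopic universality see \cite{ELS}. The passage from rational test functions to $C_c^1$ follows \cite[Section~5]{BD16}. What we add is the observation that at an edge these tools need only the leading order of two ratios, and that this follows from the recurrence by compactness. We prove each of these ingredients in the form in which we use it.

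\section{Statement of Results}

\subsection{Orthonormal Polynomials and Recurrence Relations}

Let $p_0,p_1,\dots$ be the orthonormal polynomials of $\mu$ with positive leading coefficients, and put $p_{-1}=0$. They satisfy
\begin{equation}\label{eq:rec}
xp_j(x)=a_{j+1}p_{j+1}(x)+b_jp_j(x)+a_jp_{j-1}(x),\qquad a_j>0,\quad b_j\in\R .
\end{equation}
If $\mu$ depends on $n$, so do $p_j,a_j,b_j$, and we leave this out of the notation. If $\mu$ has finite support, there are only finitely many $p_j$. A hypothesis on a range of coefficients always includes the requirement that they are defined.

Theorems~\ref{thm:nonvarying}--\ref{thm:main} below are the three general theorems of \cite{Liu}. The last of them is the main result there.

\subsection{Results on Non-Varying Weights}

\begin{theorem}[Liu]\label{thm:nonvarying}
Let $0<\alpha<2$ and let $\mu$ be independent of $n$. Suppose that $a_j=a+O(j^{-\alpha-\varepsilon})$ and $b_j=b+O(j^{-\alpha-\varepsilon})$ for some $a>0$, $b\in\R$ and $\varepsilon>0$. If $x_0=b\mp2a+o(n^{-\alpha})$, then \eqref{eq:CLT} holds for every real $f\in C_c^1(\R)$.
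\end{theorem}

\subsection{Results on Varying Weights}

For $0<\alpha<2$ and $0<\varepsilon<1-\frac\alpha2$, let $I_n=\{j\in\mathbb N:|j-n|\le n^{\alpha/2+\varepsilon}\}$.

\begin{Condition}\label{cond}
There are constants $c_0,c_1>0$ such that, for all $n$ and all $j\in I_n$,
\[
c_0<a_j<c_1,\qquad |b_j|<c_1,\qquad |a_j-a_{j-1}|\le\frac{c_1}n,\qquad |b_j-b_{j-1}|\le\frac{c_1}n .
\]
\end{Condition}

The edges are located at
\begin{equation}\label{eq:edge}
x_0=b_{n-1}\mp2\sqrt{a_na_{n-1}}+o(n^{-\alpha}).
\end{equation}

\begin{theorem}[Liu]\label{thm:soft}
Let $0<\alpha<\frac23$, and assume Condition~\ref{cond} and \eqref{eq:edge}. Then \eqref{eq:CLT} holds for every real $f\in C_c^1(\R)$.
\end{theorem}

\begin{theorem}[Liu]\label{thm:main}
Let $0<\alpha<2$, and assume Condition~\ref{cond} and \eqref{eq:edge}. Suppose also that
\begin{gather}
\max_{j\in I_n}\big|a_ja_{j-2}-a_{j-1}^2\big|=o(n^{-\alpha-\varepsilon}),\label{eq:liu1}\\
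\max_{j\in I_n}\big|(|b_{j-1}-x_0|-a_j)a_{j-2}-(|b_{j-2}-x_0|-a_{j-1})a_{j-1}\big|=o(n^{-3\alpha/2-\varepsilon}).\label{eq:liu2}
\end{gather}
Then \eqref{eq:CLT} holds for every real $f\in C_c^1(\R)$.
\end{theorem}

We derive all three from one statement, in which the scale $n^{-\alpha}$ is replaced by an arbitrary $\delta$. The derivation will show that \eqref{eq:liu1} can be dropped.

\begin{theorem}\label{thm:general}
Fix a sign $\pm$. Let $\mu$, $x_0\in\R$ and $\delta>0$ depend on $n$, and suppose that $L:=\sqrt{a_n/\delta}\to\infty$. Assume that for each fixed $T>0$, uniformly in $|j-n|\le TL$,
\begin{equation}\label{eq:hyp}
\frac{a_j}{a_n}\to1,\qquad v_j:=\pm(b_j-x_0)-a_j-a_{j+1}=o(\delta).
\end{equation}
Then for every real $f\in C_c^1(\R)$, the statistic $\sum_{i=1}^nf\big((x_i-x_0)/\delta\big)$ minus its mean converges in distribution to $\mathcal N(0,\sigma_\pm^2(f))$.
\end{theorem}

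\subsection{Overview of the Rest of the Paper}

Section~\ref{sec:prelim} contains two exact facts that hold for every OPE. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:general} from two propositions, which are established in Section~\ref{sec:props}. The other theorems are deduced in Section~\ref{sec:deduce}, and Section~\ref{sec:example} gives an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some Notations}

Multiplying $\mu$ by a constant changes neither the ensemble nor the recurrence coefficients, so we take $\mu(\R)=1$. Then $p_0=1$. For a bounded function $g$ we write
\[
X(g)=\sum_{l=1}^ng(x_l),\qquad Y(g)=X(g)-\E X(g).
\]
Let $\Omega=\mathbb C\setminus\R$. For $z,w\in\Omega$ put
\[
\phi_w(x)=\frac1{w-x},\qquad q_j(w)=\int p_j\,\phi_w\,d\mu,\qquad D(z)=\prod_{l=1}^n(z-x_l),\qquad \rho(z,w)=\frac{D(z)}{D(w)} .
\]
Square roots are principal, so $\Re\sqrt{-z}>0$ on $\Omega$.

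The kernel $K(x,y)=\sum_{j<n}p_j(x)p_j(y)$ satisfies the Christoffel--Darboux formula
\begin{equation}\label{eq:CD}
(x-y)K(x,y)=a_n\big(p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)\big).
\end{equation}
The first two correlation functions of the OPE with respect to $\mu$ are $K(x,x)$ and $K(x,x)K(y,y)-K(x,y)^2$; see \cite{Konig}. Since $\int K(x,y)^2d\mu(y)=K(x,x)$, they give, for bounded real $g$,
\begin{equation}\label{eq:var}
\Var X(g)=\frac12\iint\big(g(x)-g(y)\big)^2K(x,y)^2\,d\mu(x)\,d\mu(y).
\end{equation}

\subsection{Two Solutions of the Recurrence}

Integrating \eqref{eq:rec} against $\phi_z\,d\mu$ shows that $u_j=q_j(z)$, like $u_j=p_j(z)$, solves
\begin{equation}\label{eq:recu}
zu_j=a_{j+1}u_{j+1}+b_ju_j+a_ju_{j-1},\qquad j\ge1 .
\end{equation}
At $j=0$ it gives $zq_0-1=a_1q_1+b_0q_0$. The two solutions are distinguished by a sign.

\begin{lemma}\label{lem:sign}
If $\Im z>0$ and $j\ge1$, then $p_j(z)q_j(z)\ne0$ and
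\[
\Im\big(p_j(z)\overline{p_{j-1}(z)}\big)\ \ge\ 0\ \ge\ \Im\big(q_j(z)\overline{q_{j-1}(z)}\big).
\]
\end{lemma}

\begin{proof}
The polynomial $x\mapsto(p_j(z)-p_j(x))/(z-x)$ has degree $j-1$ and is orthogonal to $p_j$. Hence $p_j(z)q_j(z)=\int p_j^2\,\phi_z\,d\mu$, whose imaginary part is negative.

Multiply the $m$-th equation of the recurrence by $\overline{u_m}$, take imaginary parts and sum over $0\le m<j$. The sum telescopes. Using $\Im\overline{q_0}=\Im z\int|\phi_z|^2d\mu$, we get
\[
a_j\Im(p_j\overline{p_{j-1}})=\Im z\sum_{m<j}|p_m|^2,\qquad
a_j\Im(q_j\overline{q_{j-1}})=\Im z\Big(\sum_{m<j}|q_m|^2-\int|\phi_z|^2d\mu\Big).
\]
The $q_m$ are the coefficients of $\phi_z$ in the orthonormal system $(p_m)$, so the last bracket is at most $0$ by Bessel's inequality.
\end{proof}

The polynomials need not be dense in $L^2(\mu)$ for this argument. That is why indeterminate moment problems need no separate treatment.

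\subsection{Ratios of Characteristic Polynomials}

The following formula is \cite[Theorem~3.3]{BDS}; see also \cite[Theorem~2.1]{BS}. We prove it by evaluating one determinant in two ways.

\begin{lemma}\label{lem:det}
Let $W(z,w)=a_n\big(p_n(z)q_{n-1}(w)-p_{n-1}(z)q_n(w)\big)$. For pairwise distinct points $z_1,\dots,z_k,w_1,\dots,w_k$ of $\Omega$,
\begin{equation}\label{eq:det}
\E\Big[\prod_{i=1}^k\rho(z_i,w_i)\Big]\,\det\Big[\frac1{z_i-w_j}\Big]_{i,j=1}^k=\det\Big[\frac{W(z_i,w_j)}{z_i-w_j}\Big]_{i,j=1}^k .
\end{equation}
In particular $\E\rho(z,w)=W(z,w)$ on $\Omega^2$.
\end{lemma}

\begin{proof}
Let $\Delta=\det[p_{m-1}(x_l)]_{l,m=1}^n$. This is a constant multiple of the Vandermonde determinant, so the law \eqref{eq:OPE} is proportional to $\Delta^2d\mu^{\otimes n}$. Put $g_j(y)=1/(y-w_j)$. Let $\Phi$ be the determinant of size $n+k$ whose columns list the values of the functions $p_0,\dots,p_{n-1},g_1,\dots,g_k$ at the points $x_1,\dots,x_n,z_1,\dots,z_k$. Adding a polynomial of degree less than $n$ to any $g_j$ does not change $\Phi$.

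First replace $g_j(y)$ by $g_j(y)D(y)/D(w_j)$, which differs from it by such a polynomial. The new functions vanish at every $x_l$, so the matrix is block triangular and
\[
\Phi=\Delta\cdot\prod_i\rho(z_i,w_i)\cdot\det\Big[\frac1{z_i-w_j}\Big].
\]
Thus $\int\Phi\Delta\,d\mu^{\otimes n}\big/\int\Delta^2d\mu^{\otimes n}$ is the left side of \eqref{eq:det}.

Next replace $g_j$ instead by $e_j(y)=g_j(y)-\int K(y,u)g_j(u)\,d\mu(u)$, which is orthogonal to all polynomials of degree less than $n$. Expand $\Phi$ as a sum over permutations, multiply by $\Delta$ and integrate. A term that contains a factor $e_j(x_l)$ integrates to zero in $x_l$, because $\Delta$ has degree less than $n$ in that variable. The remaining terms of $\Phi$ add up to $\Delta\det[e_j(z_i)]$. So the same quotient of integrals equals $\det[e_j(z_i)]$.

Finally, $\int K(z,u)\,d\mu(u)=1$ and \eqref{eq:CD} give
\[
e_j(z)=\int K(z,u)\big(g_j(z)-g_j(u)\big)d\mu(u)=\frac1{z-w_j}\int\frac{(z-u)K(z,u)}{w_j-u}\,d\mu(u)=\frac{W(z,w_j)}{z-w_j}.
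\]
This proves \eqref{eq:det}. The last claim is the case $k=1$, extended to $z=w$ by continuity.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

The change of variable $x\mapsto\pm(x-x_0)/\delta$ gives an OPE with recurrence coefficients $a_j/\delta$ and $\pm(b_j-x_0)/\delta$, and it replaces $f$ by $f(\pm\,\cdot)$. We may therefore take $x_0=0$, $\delta=1$ and the upper sign, and we write $\sigma=\sigma_+$. In this section and the next, the hypothesis thus reads
\begin{equation}\label{eq:norm}
a_n=L^2\to\infty,\qquad \frac{a_j}{L^2}\to1,\qquad v_j=b_j-a_j-a_{j+1}\to0,
\end{equation}
uniformly in $|j-n|\le TL$ for each fixed $T$. It enters only through the first of the next two propositions.

\begin{proposition}\label{prop:weyl}
Locally uniformly in $z\in\Omega$,
\[
m^p(z):=L\Big(1+\frac{p_{n-1}(z)}{p_n(z)}\Big)\to\sqrt{-z},\qquad
m^q(z):=L\Big(1+\frac{q_{n-1}(z)}{q_n(z)}\Big)\to-\sqrt{-z}.
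\]
\end{proposition}

Inserting these limits in Lemma~\ref{lem:det} gives Wick's formula for the resolvent statistics.

\begin{proposition}\label{prop:wick}
For each $k\ge1$, locally uniformly in $(w_1,\dots,w_k)\in\Omega^k$,
\[
\E\prod_{i=1}^kY(\phi_{w_i})\to\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}C(w_i,w_j),\qquad
C(w,w')=\frac1{4tt'(t+t')^2},
\]
where $t=\sqrt{-w}$ and $t'=\sqrt{-w'}$. The sum runs over all partitions $\mathcal P$ of $\{1,\dots,k\}$ into pairs, and is zero for odd $k$.
\end{proposition}

\subsection{Rational Test Functions}

Let $\mathcal R$ be the space of rational functions that are real and bounded on $\R$ and have no poles other than $\pm i$. By Cauchy's formula, each $g\in\mathcal R$ can be written as
\[
g(x)=g(\infty)+\int\phi_w(x)\,d\nu(w),\qquad x\in\R,
\]
where $d\nu(w)=-g(w)\,dw/(2\pi i)$ on the two positively oriented circles $|w\pm i|=\frac12$. Hence $Y(g)=\int Y(\phi_w)\,d\nu(w)$. Integrate Proposition~\ref{prop:wick} against $\nu^{\otimes k}$. This shows that $\E Y(g)^k$ tends to $0$ for odd $k$, and to $(k-1)!!\,\big(\iint C\,d\nu\,d\nu\big)^{k/2}$ for even $k$.

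We claim that $\iint C\,d\nu\,d\nu=\sigma^2(g)$. We have
\[
\frac{\phi_w(x^2)-\phi_w(y^2)}{x-y}=\frac{x+y}{(x^2+t^2)(y^2+t^2)} .
\]
With $Q(x)=(x^2+t^2)(x^2+t'^2)$, residues give
\[
\int_\R\frac{dx}{Q(x)}=\frac{\pi}{tt'(t+t')},\qquad\int_\R\frac{x\,dx}{Q(x)}=0,\qquad\int_\R\frac{x^2dx}{Q(x)}=\frac\pi{t+t'} .
\]
Therefore
\[
\frac1{8\pi^2}\iint_{\R^2}\frac{(x+y)^2}{Q(x)Q(y)}\,dx\,dy=C(w,w').
\]
Integrating against $d\nu(w)\,d\nu(w')$ proves the claim. Fubini's theorem applies because $|Q(x)|\ge c(1+x^2)^2$ uniformly for $w,w'$ on the circles.

By the method of moments, for every $g\in\mathcal R$,
\begin{equation}\label{eq:rational}
Y(g)\to\mathcal N(0,\sigma^2(g))\ \text{ in distribution},\qquad\Var X(g)\to\sigma^2(g).
\end{equation}

\subsection{Extension to $C_c^1(\R)$}

Let $f\in C_c^1(\R)$ be real and let $\omega(x)=(x-i)/(x+i)$. Then $f=\varphi\circ\omega$ for a $C^1$ function $\varphi$ on the unit circle that vanishes near $1$. The Fej\'er sums $\varphi_N$ of $\varphi$ are real trigonometric polynomials, so $f_N=\varphi_N\circ\omega$ lies in $\mathcal R$. Since $\varphi_N\to\varphi$ in $C^1$, the remainder $r_N=f-f_N$ satisfies
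\[
|r_N(x)-r_N(y)|\le\eta_N\,|\omega(x)-\omega(y)|\quad(x,y\in\R),\qquad\text{with }\eta_N\to0 .
\]
Both $\Re\omega$ and $\Im\omega$ lie in $\mathcal R$. Put $B=\sigma^2(\Re\omega)+\sigma^2(\Im\omega)<\infty$. By \eqref{eq:sigma}, $\sigma^2(r_N)\le B\eta_N^2$. As $\sigma$ is a seminorm, $\sigma(f_N)\to\sigma(f)$. By \eqref{eq:var} and \eqref{eq:rational},
\[
\Var X(r_N)\le\eta_N^2\big(\Var X(\Re\omega)+\Var X(\Im\omega)\big)\to B\eta_N^2\qquad(n\to\infty).
\]
For real $\theta$ we have $|\E e^{i\theta Y(f)}-\E e^{i\theta Y(f_N)}|\le|\theta|\sqrt{\Var X(r_N)}$. Together with \eqref{eq:rational} this gives
\[
\limsup_{n\to\infty}\big|\E e^{i\theta Y(f)}-e^{-\theta^2\sigma^2(f_N)/2}\big|\le|\theta|\sqrt B\,\eta_N .
\]
Letting $N\to\infty$ proves Theorem~\ref{thm:general}.\qed

\section{Proof of Propositions~\ref{prop:weyl} and~\ref{prop:wick}}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:weyl}}

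By complex conjugation it suffices to treat the upper half-plane. To obtain local uniformity we evaluate along an arbitrary sequence $z_n\to z$ with $\Im z>0$. Put $s=\sqrt{-z}$, so that $\Re s>0>\Im s$.

Let $u_j$ be a multiple of $p_j(z_n)$ or of $q_j(z_n)$, and set
\[
y_j=(-1)^ju_j,\qquad d_j=\frac{a_j}L\,(y_j-y_{j-1}),\qquad\xi_j=\binom{y_j}{d_j}.
\]
By Lemma~\ref{lem:sign} we can choose the multiple so that $|\xi_n|=1$, and then $y_n\neq0$. The ratio $d_n/y_n$ equals $m^p(z_n)$ or $m^q(z_n)$, respectively. It is enough to identify its limit along subsequences on which $\xi_n$ converges. Write the limit vector as
\[
\gamma_+\binom1s+\gamma_-\binom1{-s}\ne0 .
\]

Since $b_j=a_j+a_{j+1}+v_j$, the recurrence \eqref{eq:recu} reads
\[
d_{j+1}=d_j+\frac{v_j-z_n}L\,y_j,\qquad y_{j+1}=y_j+\frac L{a_{j+1}}\,d_{j+1}.
\]
By \eqref{eq:norm}, uniformly in $|j-n|\le TL$, this has the form
\[
\xi_{j+1}=\big(e^{A/L}+o(L^{-1})\big)\xi_j,\qquad A=\begin{pmatrix}0&1\\s^2&0\end{pmatrix}.
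\]
The inverse steps are $e^{-A/L}+o(L^{-1})$. A product of $O(L)$ matrices of norm $1+O(L^{-1})$ changes by $o(1)$ when each factor changes by $o(L^{-1})$. The vectors $\binom1{\pm s}$ are eigenvectors of $A$ with eigenvalues $\pm s$. Hence, for each fixed $\tau\in\R$ and $j=n+\lfloor\tau L\rfloor$,
\[
\xi_j\to\gamma_+e^{s\tau}\binom1s+\gamma_-e^{-s\tau}\binom1{-s}.
\]
Consequently
\begin{equation}\label{eq:flux}
\lim\Im(d_j\overline{y_j})=\Im s\,\Big(|\gamma_+|^2e^{2\tau\Re s}-|\gamma_-|^2e^{-2\tau\Re s}\Big)+R(\tau),\qquad|R(\tau)|\le2|s\gamma_+\gamma_-| .
\end{equation}

On the other hand, $\Im(d_j\overline{y_j})=-(a_j/L)\Im(u_j\overline{u_{j-1}})$, and Lemma~\ref{lem:sign} gives the sign of this quantity. For the solution $p$, the limit \eqref{eq:flux} is at most $0$ for all $\tau$. Letting $\tau\to-\infty$ forces $\gamma_-=0$, so $d_n/y_n\to s$. For the solution $q$, it is at least $0$ for all $\tau$. Letting $\tau\to+\infty$ forces $\gamma_+=0$, so $d_n/y_n\to-s$.\qed

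\subsection{Proof of Proposition~\ref{prop:wick}}

We have
\[
W(z,w)=-L\,p_n(z)\,q_n(w)\,V(z,w),\qquad V(z,w)=m^p(z)-m^q(w).
\]
By Proposition~\ref{prop:weyl}, $V(z,w)\to\sqrt{-z}+\sqrt{-w}$ locally uniformly, and this limit has positive real part. So on any given compact subset of $\Omega^2$, the function $\E\rho=W$ has no zeros for large $n$. For fixed $n$, the ratio $\rho(z,w)$ is bounded in $x_1,\dots,x_n$, locally uniformly in $(z,w)$. It follows that
\[
F_n=\E\prod_{i=1}^k\frac{\rho(z_i,w_i)}{\E\rho(z_i,w_i)}
\]
is holomorphic near any given compact subset of $\Omega^{2k}$ for large $n$, and may be differentiated under the expectation. Since $\rho(w,w)=1$ and $\partial_z\rho(z,w)|_{z=w}=X(\phi_w)$,
\begin{equation}\label{eq:deriv}
\partial_{z_1}\cdots\partial_{z_k}F_n\Big|_{z_1=w_1,\dots,z_k=w_k}=\E\prod_{i=1}^kY(\phi_{w_i}).
\end{equation}

Put $s_i=\sqrt{-z_i}$ and $t_i=\sqrt{-w_i}$, so that $z_i-w_j=t_j^2-s_i^2$. Suppose first that the $2k$ points are distinct, and apply Lemma~\ref{lem:det}. The factors $-Lp_n(z_i)$ and $q_n(w_j)$ come out of the rows and columns and cancel, leaving
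\[
F_n=\frac{\det\big[V(z_i,w_j)/(z_i-w_j)\big]}{\prod_iV(z_i,w_i)\,\det\big[1/(z_i-w_j)\big]}\ \longrightarrow\
F:=\frac{\det\big[1/(t_j-s_i)\big]}{\prod_i(s_i+t_i)\,\det\big[1/(t_j^2-s_i^2)\big]} .
\]
Both determinants in $F$ are given by Cauchy's formula
\[
\det\Big[\frac1{t_j-s_i}\Big]=\frac{\prod_{i<j}(s_j-s_i)(t_i-t_j)}{\prod_{i,j}(t_j-s_i)},
\]
the second with all variables squared. Hence
\begin{equation}\label{eq:product}
F=\prod_{i<j}\frac{(s_i+t_j)(s_j+t_i)}{(s_i+s_j)(t_i+t_j)}=\prod_{i<j}\Big(1+c_{ij}\,(z_i-w_i)(z_j-w_j)\Big),
\end{equation}
where
\[
c_{ij}=\frac1{(s_i+t_i)(s_j+t_j)(s_i+s_j)(t_i+t_j)} .
\]
For the second equality we used $(s_i+t_j)(s_j+t_i)-(s_i+s_j)(t_i+t_j)=(s_i-t_i)(s_j-t_j)$.

Formula \eqref{eq:product} extends $F$ holomorphically to $\Omega^{2k}$, and the convergence extends with it. Indeed, around any point of $\Omega^{2k}$ take a polydisc whose radii are small and pairwise different. Its $2k$ boundary circles are pairwise disjoint, so $F_n\to F$ uniformly on their product. By the maximum principle $F_n\to F$ uniformly on the polydisc. Therefore all derivatives of $F_n$ converge locally uniformly on $\Omega^{2k}$.

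It remains to apply the derivative in \eqref{eq:deriv} to $F$. Multiply out the last product in \eqref{eq:product}. The terms are indexed by the graphs on $\{1,\dots,k\}$. If a vertex $i$ is isolated, the term does not depend on $z_i$. If $i$ has degree two or more, the term is divisible by $(z_i-w_i)^2$. In both cases it contributes zero. Only the partitions into pairs remain. Each contributes the product of its $c_{ij}$ evaluated at $z_i=w_i$ and $z_j=w_j$, where $c_{ij}=C(w_i,w_j)$.\qed

\section{Proof of Theorems~\ref{thm:nonvarying}, \ref{thm:soft}, \ref{thm:main} and~\ref{thm:jacobi}}\label{sec:deduce}

We return to the original variables and check \eqref{eq:hyp} with $\delta=n^{-\alpha}$. In each case $a_n$ is bounded above and away from zero, so $L\asymp n^{\alpha/2}=o(n)$. All estimates below are uniform in $|j-n|\le TL$.

\begin{proof}[Proof of Theorem~\ref{thm:nonvarying}]
Since $j/n\to1$, we have $a_j=a+o(n^{-\alpha})$ and $\pm(b_j-x_0)=2a+o(n^{-\alpha})$. This gives \eqref{eq:hyp}.
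\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:soft} and~\ref{thm:main}]
For large $n$ the indices with $|j-n|\le TL+2$ lie in $I_n$. By Condition~\ref{cond}, $a_j=a_n+O(L/n)$ and $b_j=b_{n-1}+O(L/n)$. In particular $a_j/a_n\to1$. By \eqref{eq:edge} and $\alpha<2$,
\[
v_{n-1}=-\big(\sqrt{a_n}-\sqrt{a_{n-1}}\big)^2+o(n^{-\alpha})=O(n^{-2})+o(n^{-\alpha})=o(n^{-\alpha}).
\]
If $\alpha<\frac23$, then $v_j=v_{n-1}+O(n^{\alpha/2-1})=o(n^{-\alpha})$. This proves Theorem~\ref{thm:soft}.

For Theorem~\ref{thm:main}, note that $\pm(b_j-x_0)=2a_n+o(1)$ is positive for large $n$. Hence $|b_j-x_0|=a_j+a_{j+1}+v_j$, and the expression inside the outer absolute value in \eqref{eq:liu2} equals
\[
a_{j-1}a_{j-2}\Big(\frac{v_{j-1}}{a_{j-1}}-\frac{v_{j-2}}{a_{j-2}}\Big).
\]
So the increments of $v_j/a_j$ are $o(n^{-3\alpha/2})$. Adding $O(n^{\alpha/2})$ of them to $v_{n-1}/a_{n-1}$ gives $v_j=o(n^{-\alpha})$, which completes the check of \eqref{eq:hyp}.
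\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
For this weight, $a_j=\frac12+O(j^{-2})$ and $b_j=O(j^{-2})$ by \cite[Theorem~1.10]{KMVV}. Apply Theorem~\ref{thm:nonvarying} with $0<\varepsilon\le2-\alpha$.
\end{proof}

\section{Example}\label{sec:example}

The other applications in \cite{Liu}, including analytic convex potentials and discrete weights, are obtained there by checking the hypotheses of Theorems~\ref{thm:nonvarying}--\ref{thm:main}. We do not repeat those checks, but show on one ensemble how \eqref{eq:hyp} is verified directly.

The Laguerre Unitary Ensemble has $d\mu=x^\gamma e^{-nx}dx$ on $[0,\infty)$ with $\gamma>-1$. For $j/n\to1$,
\[
a_j=\frac{\sqrt{j(j+\gamma)}}n=\frac{j+\gamma/2}n+O(n^{-2}),\qquad b_j=\frac{2j+\gamma+1}n,
\]
and $L\sim\delta^{-1/2}$. At the hard edge $x_0=0$ we get $v_j=O(n^{-2})$, so Theorem~\ref{thm:general} applies whenever $\delta\to0$ and $n^2\delta\to\infty$. At the soft edge $x_0=4$ we get $v_j=O(L/n)$, so it applies whenever $\delta\to0$ and $n^{2/3}\delta\to\infty$. At both edges this is the whole mesoscopic range.

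\end{document}
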